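\documentclass{article}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\DD}{\mathcal{D}}
\newcommand{\set}{\operatorname{Set}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\sgdnm}{\operatorname{SG}^{(\DD)}_{n,m}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Graphs with degree constraints, by orbit counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Panafieu and Ramos found the asymptotic number of simple graphs with $n$ vertices, a linear number of edges, and all degrees in a prescribed set.
We give a short, self-contained proof of their theorem, with the same hypotheses and the same relative error $O(n^{-1})$.
A signed form of Burnside's lemma writes the number of graphs exactly as a sum over the group that permutes and reverses the edges.
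The involutions give the main term, and the ordinary Burnside lemma bounds all the other terms at once.
\end{abstract}

\section{Introduction}

\subsection{Related works}

\cite{BC78} and \cite{B80} obtained the asymptotic number of regular graphs, and \cite{PW03} that of sparse graphs with a lower bound on the degrees.
\cite{PR15} treated an arbitrary set of allowed degrees, and theirs is the theorem proved here.
They remove loops and double edges from multigraphs by an inclusion-exclusion on marked multigraphs.
That process is exact only when the loops and double edges do not meet, so the other multigraphs need a separate analysis, based on four forbidden configurations.
For a given degree sequence, precise estimates were derived by \cite{MW91} with switchings and by \cite{AHH19} with Stein's method.
Averaging such an estimate over degree sequences is another possible route, but it leaves the main work inside the quoted theorem.

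Our starting point, Lemma~\ref{th:burnside}, belongs to the older theory of exact enumeration, and we claim no novelty for it.
It is a form of the cycle index formulas of \cite{R59,R60}.
In the language of symmetric functions, used for regular graphs by \cite{G90} and \cite{CMS05}, it is the power sum expansion of the plethysm $e_m[e_2]$.
Asymptotics were extracted from exact formulas by Read for cubic graphs (see the history in \cite{GM13}) and, by related means as far as we recall, by \cite{ES71} for matrices with equal line sums.
More recently, \cite{CP23} gave another exact formula for graphs with degree constraints, from which \cite{P24} derived the asymptotic expansion of $k$-regular graphs through a $k$-dimensional Laplace integral; see also \cite{EH24}.

The contribution of this note is an elementary estimate of the group sum, valid for finite and infinite sets of degrees alike.
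It needs no marked or exceptional multigraphs, and it never examines how loops and multiple edges overlap.
From \cite{PR15} we keep the encoding of multigraphs by sequences of vertices and the choice of the saddle point.
The only analytic ingredient is a classical local limit estimate, which we also prove.

\subsection{Model and notations}

Graphs and multigraphs have vertex set $[n]=\{1,\dots,n\}$ and $m$ unlabelled edges.
Multigraphs may have loops and repeated edges, and simple graphs have neither.
A loop counts twice in the degree of its vertex.
We fix a set $\DD$ of at least two nonnegative integers, and write $\sgdnm$ for the set of simple graphs whose degrees all lie in $\DD$.
Let
\[
  r=\min(\DD),\qquad p=\gcd\{d-d' \mid d,d'\in\DD\},
\]
with $\max(\DD)=\infty$ when $\DD$ is infinite. For an integer $c\ge 0$, put
\[
  \set_{\DD-c}(x)=\sum_{d\in\DD,\ d\ge c}\frac{x^{d-c}}{(d-c)!},
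  \qquad
  \phi(x)=\frac{x\set_{\DD-1}(x)}{\set_{\DD}(x)}.
\]
The falling factorial $M(M-1)\cdots(M-j+1)$ is written $(M)_j$, and $0^0=1$.

\section{Main Theorem and applications}

\begin{theorem}[\cite{PR15}] \label{th:main}
Fix a compact interval $K\subset\, ]r,\max(\DD)[$.
Let $n$ tend to infinity with $2m/n\in K$ and $2m\equiv rn \pmod p$.
Define $\zeta$ as the unique positive solution of $\phi(\zeta)=2m/n$, and
\[
  W=\frac{n}{4m}\,\frac{\zeta^2\set_{\DD-2}(\zeta)}{\set_{\DD}(\zeta)}.
\]
Then, uniformly,
\[
  |\sgdnm|
  =\frac{(2m)!}{2^m m!}\,
   \frac{\set_{\DD}(\zeta)^n}{\zeta^{2m}}\,
   \frac{p}{\sqrt{2\pi n\zeta\phi'(\zeta)}}\,
   e^{-W^2-W}\bigl(1+O(n^{-1})\bigr).
\]
There is no such graph when $2m\not\equiv rn \pmod p$, when $2m/n<r$, or when $2m/n>\max(\DD)$.
\end{theorem}

The two main applications in \cite{PR15} are the following.
The set $\DD=\{\delta,\delta+1,\dots\}$ gives the graphs of minimum degree at least $\delta$.
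The set of even integers gives the Euler graphs, for which $\set_{\DD}=\cosh$, $p=2$, $\zeta\tanh(\zeta)=2m/n$ and $W=n\zeta^2/(4m)$.

\section{Proof of the result}

We state five lemmas and deduce Theorem~\ref{th:main} from them.
Each lemma is proved in full in the appendix.
The asymptotic hypotheses of the theorem are in force throughout, so $m/n$ and $n/m$ are bounded.
Unless stated otherwise, constants, including those implied by $O(\cdot)$, depend only on $\DD$ and $K$.

\subsection{Preliminaries}

\subsubsection{Words and their symmetries}

Split the \emph{positions} $1,\dots,2m$ into the $m$ \emph{blocks} $\{2i-1,2i\}$.
A word $w\in[n]^{2m}$ encodes the multigraph with edges $\{w_{2i-1},w_{2i}\}$.
Let $\Omega$ be the set of words in which the number of occurrences of each letter of $[n]$ lies in $\DD$.

Let $B_m$ be the group of the $2^m m!$ permutations of the positions that send blocks to blocks.
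It acts on words, and two words lie in the same orbit exactly when they encode the same multigraph.
For $g\in B_m$, define
\begin{itemize}
\item $\fix(g)$, the number of words of $\Omega$ fixed by $g$, that is, constant on each cycle of $g$;
\item $|g|$, equal to $2m$ minus the number of cycles of $g$, fixed points included;
\item $\eps(g)$, the sign of $g$ on the $2m$ positions times its sign on the $m$ blocks.
\end{itemize}
The map $\eps\colon B_m\to\{\pm1\}$ is a homomorphism.
A \emph{flip} exchanges the two positions of one block and fixes the rest.
A \emph{swap} is an involution that exchanges two blocks and fixes the rest; each pair of blocks has two swaps.
Both flips and swaps have $\eps=-1$.
We write $I$ for the set of involutions of $B_m$, the identity included.

\subsubsection{Analytic tools}

For $x>0$, the distribution on $\DD$ with weights proportional to $x^d/d!$ has mean $\phi(x)$ and variance $x\phi'(x)>0$.
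It concentrates on $r$ as $x\to0$, and its mean tends to $\max(\DD)$ as $x\to\infty$.
Hence $\zeta$ exists, is unique, and stays in a compact subset of $]0,\infty[$.
Let $\xi,\xi_1,\xi_2,\dots$ be independent variables with this distribution at $x=\zeta$, and put
\[
  \mu=\frac{2m}{n},\qquad
  \sigma^2=\zeta\phi'(\zeta),\qquad
  \mu_c=\frac{\zeta^c\set_{\DD-c}(\zeta)}{\set_{\DD}(\zeta)},\qquad
  T=(2m)!\,\frac{\set_{\DD}(\zeta)^n}{\zeta^{2m}}\,\frac{p}{\sqrt{2\pi n\sigma^2}}.
\]
Then $W=n\mu_2/(4m)$ is bounded, and $\sigma$ is bounded away from $0$ and $\infty$.
The first lemma is a standard local limit theorem (compare \citealp[Chapter~VII]{Pe75}, and \citealp[Theorem~VIII.8]{FS09}).

\begin{lemma} \label{th:local}
Uniformly over integers $0\le s\le n$ and $a\ge0$ with $a\equiv sr\pmod p$,
\[
  \proba(\xi_1+\dots+\xi_{n-s}=2m-a)
  =\frac{p}{\sqrt{2\pi n\sigma^2}}\left(1+O\Bigl(\frac{(1+s+a)^2}{n}\Bigr)\right).
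\]
\end{lemma}

\subsection{Multigraphs with degree constraints}

We first count the words of $\Omega$ in which some letters are imposed.

\begin{lemma} \label{th:prescribed}
There is a constant $C\ge1$ with the following property.
Prescribe the letters at $j$ of the positions, $0\le j\le 2m$, using $s$ distinct letters with multiplicities $c_1,\dots,c_s\ge1$.
Then $\mu_{c_1}\cdots\mu_{c_s}\le C^j$ and, uniformly over all prescriptions, the number of words of $\Omega$ that comply is
\[
  \frac{T}{(2m)^j}\Bigl(\mu_{c_1}\cdots\mu_{c_s}+O(C^j/n)\Bigr).
\]
\end{lemma}

Summing over the letters placed on the nontrivial cycles of $g$ gives an estimate of $\fix(g)$.

\begin{lemma} \label{th:fix}
There is a constant $L>0$ such that, uniformly in $g$,
\begin{align*}
  \fix(g)/T&=O\bigl((L/m)^{|g|}\bigr) &&\text{for } g\in B_m,\\
  \fix(g)/T&=(W/m)^{|g|}+O\bigl(n^{-1}(L/m)^{|g|}\bigr) &&\text{for } g\in I.
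\end{align*}
\end{lemma}

\subsection{Simple graphs with degree constraints}

A loop is fixed by a flip and a repeated edge by a swap.
The sign $\eps$ therefore cancels every multigraph that is not simple, however its loops and repeated edges are arranged.

\begin{lemma} \label{th:burnside}
We have the exact formula
\[
  |\sgdnm|=\frac{1}{2^m m!}\sum_{g\in B_m}\eps(g)\fix(g).
\]
\end{lemma}

What remains is a computation in the group, in which $\DD$ plays no part.

\begin{lemma} \label{th:sums}
Uniformly for $y\ge0$ in a bounded set,
\[
  \sum_{g\in I}\eps(g)\Bigl(\frac ym\Bigr)^{|g|}=e^{-y-y^2}+O(m^{-1}),\qquad
  \sum_{g\in I}\Bigl(\frac ym\Bigr)^{|g|}=O(1),\qquad
  \sum_{g\in B_m\setminus I}\Bigl(\frac ym\Bigr)^{|g|}=O(m^{-1}).
\]
\end{lemma}

The last estimate comes from a subtraction: the sum over the whole group is at most $e^{y+y^2}$, and the involutions already contribute $e^{y+y^2}+O(m^{-1})$.

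\begin{proof}[Proof of Theorem~\ref{th:main}]
Lemmas~\ref{th:burnside} and~\ref{th:fix} give
\[
  \frac{2^m m!}{T}\,|\sgdnm|
  =\sum_{g\in I}\eps(g)\Bigl(\frac Wm\Bigr)^{|g|}
  +O\Biggl(\frac1n\sum_{g\in I}\Bigl(\frac Lm\Bigr)^{|g|}
  +\sum_{g\in B_m\setminus I}\Bigl(\frac Lm\Bigr)^{|g|}\Biggr).
\]
By Lemma~\ref{th:sums}, the right side is $e^{-W-W^2}+O(n^{-1})$.
Since $W$ is bounded, this equals $e^{-W-W^2}(1+O(n^{-1}))$, which is the stated formula.
The last assertion of the theorem holds because the $n$ degrees sum to $2m$, lie between $r$ and $\max(\DD)$, and are congruent to $r$ modulo~$p$.
\end{proof}

\section{Forthcoming research}

The proof adapts to the other homomorphisms $\psi\colon B_m\to\{\pm1\}$.
With $\psi$ in place of $\eps$, the sum in Lemma~\ref{th:burnside} counts once each multigraph whose words have stabilizers in the kernel of $\psi$.
The trivial homomorphism selects all multigraphs, the sign on positions selects those without loops, and the sign on blocks selects those without repeated edges.
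By Equation~\eqref{eq:involutions} below, the factor $e^{-W-W^2}$ then becomes $e^{W+W^2}$, $e^{-W+W^2}$ and $e^{W-W^2}$ respectively.
The same factors appear for given degree sequences in \cite{GM13}.

\cite{PR15} expect a complete asymptotic expansion to exist.
Since Lemma~\ref{th:burnside} is exact, a natural approach is to keep more cycle types and more terms in Lemma~\ref{th:local}.
We have not carried this out.

\appendix
\section{Proofs}

We use twice the elementary inequalities
\begin{equation} \label{eq:falling}
  1-\frac{j^2}{M}\le\frac{(M)_j}{M^j}\le1,
\end{equation}
valid for all integers $M\ge1$ and $j\ge0$.

\begin{proof}[Proof of Lemma~\ref{th:local}]
If $s>n/2$, the allowed error is at least of order $\sqrt n$, and there is nothing to prove.
Otherwise put $N=n-s\ge n/2$, $t=a-s\mu$ and $\chi(\theta)=\mathbb{E}\,e^{i\theta(\xi-\mu)}$.
Both $\xi_1+\dots+\xi_N$ and $2m-a$ are congruent to $Nr$ modulo $p$, so Fourier inversion shows that the probability equals
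\[
  \frac{p}{2\pi}\int_{-\pi/p}^{\pi/p}\chi(\theta)^N e^{it\theta}\,d\theta
  =\frac{p}{2\pi}\int_{-\pi/p}^{\pi/p}|\chi(\theta)|^N\cos\bigl(N\arg\chi(\theta)+t\theta\bigr)\,d\theta .
\]
The fourth moment of $\xi$ is bounded, so $\operatorname{Re}\chi=1-\sigma^2\theta^2/2+O(\theta^4)$ and $\operatorname{Im}\chi=O(|\theta|^3)$.
Taking the argument in $]-\pi,\pi]$, we obtain
\[
  |\chi(\theta)|=e^{-\sigma^2\theta^2/2}+O(\theta^4),\qquad \arg\chi(\theta)=O(|\theta|^3)
\]
near $0$, and hence on the whole interval.
By the definition of $p$, we have $|\chi(\theta)|<1$ for $0<|\theta|\le\pi/p$.
Compactness in $(\zeta,\theta)$ then gives a constant $\gamma>0$ such that $|\chi(\theta)|$ and $e^{-\sigma^2\theta^2/2}$ are both at most $e^{-\gamma\theta^2}$ on the interval.
Since $|u^N-v^N|\le N|u-v|\max(u,v)^{N-1}$ for $u,v\ge0$, and $|1-\cos z|\le z^2/2$, the last integrand is
\[
  e^{-N\sigma^2\theta^2/2}+O\Bigl((N\theta^4+N^2\theta^6+t^2\theta^2)\,e^{-\gamma(N-1)\theta^2}\Bigr).
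\]
The first term integrates to $\sqrt{2\pi/(N\sigma^2)}$ up to an exponentially small error, and the second to $O((1+t^2)N^{-3/2})$.
We conclude with $t=O(s+a)$ and $N^{-1/2}=n^{-1/2}(1+O(s/n))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:prescribed}]
In the $2m-j$ free positions, the $i$th prescribed letter must occur $d-c_i$ times for some $d\in\DD$, and each other letter $d$ times for some $d\in\DD$.
By the multinomial formula, the number of words is
\[
  (2m-j)!\,[x^{2m-j}]\,\set_{\DD}(x)^{n-s}\prod_{i=1}^s\set_{\DD-c_i}(x).
\]
Introduce the series
\[
  A(x)=\sum_{a\ge0}A_ax^a=\prod_{i=1}^s\frac{x^{c_i}\set_{\DD-c_i}(x)}{\set_{\DD}(\zeta)},
  \qquad\text{so that}\qquad A(\zeta)=\mu_{c_1}\cdots\mu_{c_s}.
\]
Its coefficients are nonnegative, and vanish unless $a\equiv sr\pmod p$.
Using Lemma~\ref{th:local} and the bound $(1+s+a)^2=O(2^{s+a})$, the number of words becomes
\[
  (2m-j)!\,\frac{\set_{\DD}(\zeta)^n}{\zeta^{2m}}\sum_{a\ge0}A_a\zeta^a\,\proba(\xi_1+\dots+\xi_{n-s}=2m-a)
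  =\frac{T}{(2m)_j}\Bigl(A(\zeta)+O\bigl(2^sA(2\zeta)/n\bigr)\Bigr).
\]
As $\set_{\DD-c}(x)\le e^x$ for $x>0$ and $s\le j$, we have $A(\zeta)\le 2^sA(2\zeta)\le C_1^j$ for a constant $C_1\ge1$.
Finally, $j\le 2m$ implies $(2m)_j/(2m)^j\ge j!/j^j\ge e^{-j}$.
With~\eqref{eq:falling}, this gives $(2m)^j/(2m)_j=1+O(j^2e^j/n)$, and the lemma follows with $C=3C_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:fix}]
Suppose that $g$ has $q$ cycles of length at least $2$, covering $j$ positions.
Then $|g|=j-q$ and $j\ge2q$, so $q\le|g|$ and $j\le2|g|$.
The words fixed by $g$ are counted by choosing one letter for each of these cycles, in $n^q$ ways, and applying Lemma~\ref{th:prescribed}.
Thus
\[
  \frac{\fix(g)}{T}=O\Bigl(\frac{n^qC^j}{(2m)^j}\Bigr)
  =O\Bigl(\Bigl(\frac{n}{2m}\Bigr)^q\frac{C^j}{(2m)^{|g|}}\Bigr),
\]
which is the first estimate, for $L$ large enough.

If $g$ is an involution, then $q=|g|$ and $j=2q$.
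For all but at most $q^2n^{q-1}$ of the choices, the $q$ letters are distinct, and the product in Lemma~\ref{th:prescribed} is $\mu_2^q$.
In every case that product is at most $C^{2q}$.
Therefore
\[
  \frac{\fix(g)}{T}=\Bigl(\frac{n}{4m^2}\Bigr)^q\Bigl(\mu_2^q+O\bigl((1+q^2)\,C^{2q}/n\bigr)\Bigr).
\]
Since $n\mu_2/(4m^2)=W/m$, this is the second estimate, after increasing $L$ if necessary.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:burnside}]
Exchanging the order of summation gives
\[
  \sum_{g\in B_m}\eps(g)\fix(g)=\sum_{w\in\Omega}\ \sum_{g\text{ fixes }w}\eps(g).
\]
If $w$ encodes a loop or a repeated edge, it is fixed by a flip or a swap $\tau$.
The bijection $g\mapsto\tau g$ of its stabilizer changes the sign, so the inner sum is $0$.
If $w$ encodes a simple graph, any $g$ fixing $w$ preserves each block, because the edges are distinct.
It then preserves each position, because there is no loop.
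So the stabilizer is trivial and the inner sum is $1$.
For the same reason, each simple graph is encoded by exactly $2^m m!$ words.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:sums}]
An involution is, in a unique way, a product of $k$ swaps and $\ell$ flips on disjoint blocks.
It has $|g|=2k+\ell$ and $\eps(g)=(-1)^{k+\ell}$.
The number of involutions with these parameters is $2^k(m)_{2k+\ell}/(2^kk!\,\ell!)=(m)_{2k+\ell}/(k!\,\ell!)$.
For $\alpha,\beta\in\{\pm1\}$, Inequality~\eqref{eq:falling} gives
\begin{equation} \label{eq:involutions}
  \sum_{k,\ell\ge0}\alpha^\ell\beta^k\,\frac{(m)_{2k+\ell}}{k!\,\ell!}\Bigl(\frac ym\Bigr)^{2k+\ell}
  =e^{\alpha y+\beta y^2}+O\Biggl(\frac1m\sum_{k,\ell\ge0}\frac{(2k+\ell)^2y^{2k+\ell}}{k!\,\ell!}\Biggr)
  =e^{\alpha y+\beta y^2}+O(m^{-1}).
\end{equation}
The choices $\alpha=\beta=-1$ and $\alpha=\beta=1$ prove the first two estimates.

For the third, let $B_m$ act on all the words of $[N]^{2m}$, where $N$ is any positive integer.
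An element $g$ fixes $N^{2m-|g|}$ of them, and the orbits are the multisets of $m$ edges chosen among $N(N+1)/2$.
Burnside's lemma, which states that the number of orbits is the average number of fixed points, yields
\[
  \sum_{g\in B_m}N^{2m-|g|}=2^m m!\binom{N(N+1)/2+m-1}{m}=\prod_{i=0}^{m-1}(N^2+N+2i).
\]
Hence the polynomials $\sum_g x^{|g|}$ and $\prod_{i=0}^{m-1}(1+x+2ix^2)$ agree at every $x=1/N$, so they are equal.
At $x=y/m$, the inequality $1+u\le e^u$ gives
\[
  \sum_{g\in B_m}\Bigl(\frac ym\Bigr)^{|g|}\le e^{y+y^2}.
\]
Subtracting~\eqref{eq:involutions} with $\alpha=\beta=1$ leaves the nonnegative sum over $B_m\setminus I$, which is therefore $O(m^{-1})$.
\end{proof}

\end{document}
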